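\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remintro}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\oP}{\overline{\mathcal{P}}_2}
\newcommand{\SL}{\mathrm{SL}}
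\newcommand{\SO}{\mathrm{SO}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\title[Stable reduction for degree two $K3$ pairs]{Explicit stable reduction for degree two $K3$ pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laza compactified the moduli space of degree two $K3$ surfaces with a marked ample divisor, mapped the result to the Baily--Borel compactification, and found its six boundary components. We give a short proof of his theorem. The main step is a stable reduction procedure for $(2,6)$ complete intersections in $\bP(1,1,1,2,3)$. Invariant theory produces a limit that is either a stable pair or a member of one exceptional family, and in the second case it suffices to rescale two coordinates. This proves properness and classifies the stable pairs at the same time. It also shows that the moduli stack is smooth.
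\end{abstract}

\maketitle

\section*{Introduction}
A degenerating family of polarized $K3$ surfaces usually has many limits with mild singularities, and this is the basic obstacle to a modular compactification of their moduli space. The theory of Koll\'ar--Shepherd-Barron \cite{KSB} and Alexeev \cite{Ale} removes the ambiguity once a divisor in the polarization is marked. In degree two the outcome was determined by Laza \cite{Laz}.

We work over $\bC$ and allow $K3$ surfaces to have ADE singularities. Let $\calF_2=\calD/\Gamma_2$ be the moduli space of degree two $K3$ surfaces and $\calF_2^*$ its Baily--Borel compactification. Let $\calP_2$ be the stack of \emph{$K3$ pairs} $(X,H)$, where $H$ is an ample effective Cartier divisor on the $K3$ surface $X$ and $H^2=2$. Our purpose is to give a simpler proof of the following result. Apart from the smoothness assertion, it is the main theorem of \cite{Laz}.

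\begin{mainthm}
The stable pairs of degree two (Def.~\ref{defstable}) form a smooth and proper Deligne--Mumford stack $\oP$, in which $\calP_2$ is open and dense. The forgetful map $\calP_2\to\calF_2$ extends to a morphism $\pi\colon\oP\to\calF_2^*$. The boundary $\oP\setminus\calP_2$ has exactly six irreducible components $\calB_i$. Their dimensions are $3$, $4$, $10$, $12$, $13$ and $19$, and they are described in Table~\ref{table1}.
\end{mainthm}

\begin{table}[htb]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|l|l|}
\hline
$i$& General surface in $\calB_i$ & dim & Type II & Type III\\
\hline\hline
1& two planes glued along $E$ &3&$A_{17}$& $E$ nodal\\ \hline
2& two degree $1$ del Pezzos glued along $E$ &19&$2E_8+A_1$& $E$ nodal\\ \hline
3& $X^\nu$ a quadric, with conductor $E$ &4&$D_{16}+A_1$& $E$ nodal, or\\
&&&& $E$ two conics\\ \hline
4& $X^\nu$ a degree $2$ del Pezzo, with conductor $E$ &10&$E_7+D_{10}$& $E$ nodal\\ \hline
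5& rational, with one $\widetilde E_8$ point &12&$2E_8+A_1$& $T_{2,3,7}$\\ \hline
6& rational, with one $\widetilde E_7$ point &13&$E_7+D_{10}$& $T_{2,4,5}$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The boundary of $\oP$}\label{table1}
\end{table}

\begin{remintro}
In the table, $X^\nu$ is the normalization and $E$ is an elliptic curve; in rows 5 and 6 it is the exceptional curve of the singular point. The Type II column names the boundary curve of $\calF_2^*$ onto which $\calB_i$ maps, the map being $j(E)$. Each entry in the last column describes the general point of a divisor in $\calB_i$ lying over the Type III point. There are further such divisors in $\calB_4$, $\calB_5$ and $\calB_6$, each contained in a second boundary component. This does not affect the Main Theorem, but it corrects a supplementary statement of \cite{Laz} (see Remark~\ref{remextra}).
\end{remintro}

The proof in \cite{Laz} builds two spaces and compares them. The stack $\oP$ is obtained from Kulikov models and Shepherd-Barron's theorems on extending polarizations. Its points are constrained by results of Friedman and Harbourne on anticanonical pairs and by Thompson's classification \cite{Tho}. A second space is glued from two GIT quotients, using Shah's lists of semistable orbits \cite{Sha}, and it maps to $\calF_2^*$ by a theorem of Looijenga. The two spaces are then related by a Kirwan blow-up and a contraction.

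We work instead with a single family, the complete intersections of type $(2,6)$ in $\bP(1,1,1,2,3)$, and show by changes of coordinates that it contains a stable limit of every degeneration (Theorem~\ref{thmreduction}). Stable limits are unique, so the family contains all stable pairs. The boundary components can then be read off from the equations. Since the parameter space is smooth, the period map extends by Zariski's main theorem. We need no existence theorem for Kulikov or minimal models, none of the classifications just mentioned, and no second compactification.

Several ingredients come from earlier work. The equations are those of \cite{Sha} and \cite{Tho}. The treatment of the triple conic is Shah's, and giving the divisor a small weight in GIT is Laza's idea. Laza also found that the exceptional limits must be replaced by two del Pezzo surfaces, and our normal form \eqref{eqnormal} is an explicit counterpart of the Luna slice in \cite[\S5.2]{Laz}. A similar rescaling is familiar for elliptic $K3$ surfaces (e.g.\ \cite{CM}). The four semistable models in Section~\ref{secttype2} are those of Friedman \cite[\S5]{Fri}. The connectedness argument for extending $\pi$ follows Alexeev--Engel--Thompson \cite[\S3]{AET}. For compactifications in arbitrary degree we refer to \cite[\S2]{Laz}, \cite[\S3]{AET} and \cite{KX}; those results are not used here.

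\subsection*{Organization}
Section~\ref{sectreview} states the general results that we quote. Section~\ref{secteq} introduces the equations and decides which of them define stable pairs. Section~\ref{sectreduction} proves stable reduction, and Section~\ref{sectboundary} finds the six components. The morphism $\pi$ and the last two columns of Table~\ref{table1} are treated in Sections~\ref{secttype2} and~\ref{secttype3}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of the standard tools}\label{sectreview}
Nothing in this section is new.

\subsection{Stable pairs}
Throughout, $\epsilon>0$ is sufficiently small and slc means semi log canonical. A \emph{family of pairs} is a flat proper family of surfaces with a relatively ample relative effective Cartier divisor. By the theory of Hilbert schemes, these families form an algebraic stack $\mathfrak P$, locally of finite type.

\begin{definition}[{\cite[Def.~2.3]{Laz}}]\label{defstable}
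A pair $(X,H)$ in $\mathfrak P$ is a \emph{stable pair of degree two} if $X$ is Gorenstein with $\omega_X\cong\calO_X$, the pair $(X,\epsilon H)$ is slc, and $(X,H)$ is the central fiber of a family over a smooth curve germ whose other fibers lie in $\calP_2$. We write $\oP$ for the stack of families of such pairs.
\end{definition}

\begin{theorem}[{see \cite[Ch.~2 and 4]{Kol}}]\label{thmksba}
Consider families of pairs whose fibers are Gorenstein with trivial dualizing sheaf.
\begin{itemize}
\item[i)] The conditions that $X$, or $(X,\epsilon H)$, be slc are open on the base.
\item[ii)] Suppose that two families over a smooth curve have all fibers $(X,\epsilon H)$ slc. Then any isomorphism between them over the complement of a point extends over that point.
\end{itemize}
\end{theorem}

\subsection{Invariant theory}
\begin{theorem}\label{thmgit}
Let a reductive group $G$ act on projective varieties $Y$ and $Y'$ with ample linearizations.
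\begin{itemize}
\item[i)] \textup{(\cite[Lem.~5.3]{Mum}, \cite[\S2]{Sha})} After a finite extension of $\bK=\bC((t))$, every stable $\bK$-point of $Y$ has a $G(\bK)$-translate whose limit at $t=0$ is semistable, with orbit closed in the semistable locus.
\item[ii)] \textup{(\cite[Thm.~2.1]{Rei})} Linearize $Y\times Y'$ by $\calO(n,1)$ with $n\gg0$. If $e$ is stable, then so is $(e,e')$. If $(e,e')$ is semistable, then so is $e$.
\end{itemize}
\end{theorem}

\subsection{The Baily--Borel compactification}\label{sectbb}
Let $\Lambda$ be the primitive lattice of a degree two $K3$ surface. By Scattone \cite[\S5.7, \S6.2]{Sca}, the boundary of $\calF_2^*$ consists of four \emph{Type II curves} $\mathfrak H/\SL(2,\bZ)$ and one \emph{Type III point}, which compactifies each of them. The curves correspond to the classes of primitive isotropic sublattices $J\subset\Lambda$ of rank two. They are distinguished by the root system of $J^\perp/J$, which is one of
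\begin{equation}\label{eqroots}
A_{17},\qquad 2E_8+A_1,\qquad D_{16}+A_1,\qquad E_7+D_{10}.
\end{equation}
A point of such a curve is a weight one Hodge structure on $J$. We use its $j$-invariant as a coordinate.

Period maps to $\calF_2$ are algebraic, and over a punctured disk they have a limit in $\calF_2^*$ \cite{Bor}. This limit is read off from the limit mixed Hodge structure $H^2_{\lim}$ (\cite{Sch}, \cite{Sca}). The space $W_1=W_1H^2_{\lim}$ has dimension $0$, $2$ or $1$. Accordingly, the limit is the period point of $H^2_{\lim}$, the Type II point given by $J=W_1\cap\Lambda$, or the Type III point.

\begin{theorem}[{\cite{Ste}, \cite{KK}; see \cite[\S2]{KLSV}}]\label{thmdb}
For any projective one-parameter smoothing of an slc variety $X$, the specialization map $H^2(X,\bQ)\to H^2_{\lim}$ is an isomorphism on the Hodge components of type $(p,q)$ with $pq=0$.
\end{theorem}

\begin{theorem}[{\cite[\S3]{Fri}; see also \cite[\S3]{AE}}]\label{thmfriedman}
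Consider a semistable degeneration of degree two $K3$ surfaces with trivial canonical bundle, and a line bundle extending the polarization. Suppose that the central fiber $\bigcup V_i$ has no triple points and has an elliptic double curve $E$. Then the limit is of Type II, and $J\cong H^1(E,\bZ)$ as Hodge structures. Moreover, any negative definite sublattice of $\bigoplus H^2(V_i,\bZ)$ that is orthogonal, on each $V_i$, to the polarization and to every double curve embeds in $J^\perp/J$.
\end{theorem}

The last assertion holds because such classes lift to the total space by Mayer--Vietoris. They then restrict to monodromy invariant classes with the same intersection numbers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equations for degree two pairs}\label{secteq}
In this section we construct a smooth open substack $\calE$ of $\oP$. Give the variables $x_0,x_1,x_2,y,z$ the degrees $1,1,1,2,3$, and consider
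\begin{equation}\label{eqci}
X=\{Q=0,\ z^2=F\}\subset\bP(1,1,1,2,3),\qquad H=X\cap\{\ell=0\}.
\end{equation}
Here $Q=q(x)-sy$, $F(x,y)$ and $\ell(x)$ have degrees $2$, $6$ and $1$. Let $S$ be the set of $(Q,F)$ for which $X$ is an slc surface missing the two singular points of $\bP(1,1,1,2,3)$. For these surfaces $\calO_X(1)$ is a line bundle of degree two, $\omega_X\cong\calO_X$, and $H^1(\calO_X(m))=0$ for all $m$. The homogeneous coordinate ring is $\bigoplus H^0(\calO_X(m))$.

Let $U$ be the set of $(Q,F,\ell)$ such that $(Q,F)\in S$, $H$ is a divisor, and $(X,\epsilon H)$ is slc. By Theorem~\ref{thmksba}, $S$ and $U$ are open subsets of vector spaces. The general $X$ is smooth, so all members of $U$ are stable pairs.

If $s\ne0$, we eliminate $y$, and $X$ is a \emph{double plane} $z^2=f(x)$. If $s=0$, then $X$ misses the singular points exactly when $F$ contains $y^3$. We can then write $X$ as
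\begin{equation}\label{eqweier}
q(x)=0,\qquad z^2=y^3+a(x)y+b(x).
\end{equation}
For $X$ to be reduced, the conic $q=0$ must be smooth or a pair of distinct lines. We call $X$ \emph{unigonal} or \emph{broken} accordingly. By Mayer's theorem \cite{May}, every degree two $K3$ surface is a double plane or is unigonal.

\subsection{Singularities}
Let $C=\{g(u,v)=0\}$ be a curve germ at the origin of $\bC^2$, possibly nonreduced. We call the origin \emph{special} in the following two cases, and we attach to it a binary quartic $\phi$.
\begin{itemize}
\item \emph{Quadruple point:} the multiplicity is at least $4$. Here $\phi$ is the quartic part of $g$.
\item \emph{Special triple point:} the tangent cone is a triple line, say $v^3$, and $g$ has order $6$ when $u,v$ have weights $1,2$. We write the part of weight $6$ as $\psi(v,u^2)$, with $\psi$ a binary cubic, and put $\phi(\xi,\eta)=\eta\,\psi(\xi,\eta)$.
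\end{itemize}

\begin{lemma}\label{lemlocal}
Let $X=\{z^2=g\}$. Over a point that is not special, $X$ is smooth or has an ADE, normal crossing or pinch point. Over a special point, $X$ is slc if and only if $\phi$ is nonzero and has no root of multiplicity $\ge3$. In that case the point is a log canonical center.
\end{lemma}
\begin{proof}
A reduced germ that is not special has multiplicity at most $3$, and at most $2$ after one blow-up. It is therefore smooth or simple \cite[II.8]{BHPV}. A nonreduced germ that is not special is $v^2$ or $uv^2$ in suitable coordinates. This proves the first claim.

Apply \cite[Prop.~5.20]{KM} to the normalization of $X$. It shows that $X$ is slc if and only if $(\bC^2,\frac12C)$ is log canonical, and that the log canonical centers correspond. The same holds after adding a divisor on $\bC^2$ and its pullback. Now blow up a special point with weights $(1,1)$ or $(1,2)$ respectively. If $\phi=0$, the exceptional curve has discrepancy less than $-1$. Otherwise its discrepancy is $-1$, and the different on it is $\frac12\operatorname{div}\phi$. (In the second case the root $\eta=0$ comes from the $A_1$ point of the blow-up.) By adjunction and its inverse, the pair is log canonical if and only if no coefficient of the different exceeds $1$.
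\end{proof}

For the surface \eqref{eqweier}, we call a smooth point $p$ of the conic \emph{special} if the restrictions of $a$ and $b$ to the conic satisfy $\ord_pa\ge4$ and $\ord_pb\ge6$.

\begin{proposition}\label{propstable}
\leavevmode
\begin{itemize}
\item[i)] For an slc double plane, $(X,H)$ is stable if and only if $\ell^2\nmid f$ and the line $\ell=0$ contains no special point of $f$.
\item[ii)] A unigonal surface is slc if and only if no point of the conic has $\ord_pa>4$ and $\ord_pb>6$. A broken surface is slc if and only if $a$ and $b$ do not both vanish at the node of the conic.
\item[iii)] For an slc surface as in ii), $(X,H)$ is stable if and only if the line $\ell=0$ contains no special or singular point of the conic.
\end{itemize}
\end{proposition}
\begin{proof}
When $X$ is slc, stability means that $H$ contains no component and no log canonical center of $X$. Thus i) follows from Lemma~\ref{lemlocal}.

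The surface \eqref{eqweier} has a single point $o$ with $x=0$. Near $o$ we may normalize $z=y$ and solve the second equation for $y$. So $(X,o)$ is the germ of the cone $\{q=0\}\subset\bC^3$, an $A_1$ or normal crossing point. The complement of $o$ is a family of affine Weierstrass cubics over the conic.

Let $u$ be a coordinate at a smooth point $p$ of the conic. The curve $y^3+a(u)y+b(u)=0$ has no quadruple points. It has a special triple point over $p$ exactly when $p$ is special. Since there is no $y^2$ term, $\psi$ is then a cube exactly when $\ord_pa>4$ and $\ord_pb>6$.

Next let $u$ be a coordinate on either branch at the node. Along the fiber over the node, $X$ is slc if and only if both pairs
\[
\bigl(\bC^2,\ \{u=0\}+\tfrac12\{y^3+ay+b=0\}\bigr)
\]
are log canonical along $u=0$. By adjunction and its inverse, this means that $y^3+a(0)y+b(0)$ is not a cube. If this holds, then on each line $a$ and $b$ are forms of degrees $4$ and $6$, not both zero. Hence no point has $\ord_pa>4$ and $\ord_pb>6$. This proves ii).

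The log canonical centers are the special triple points, the fiber over the node and possibly points of that fiber, and double curves dominating a component of the conic. This gives iii).
\end{proof}

\subsection{Deformations}
\begin{proposition}\label{propopen}
The morphism $U\to\mathfrak P$ is smooth. Hence its image $\calE$ is an open substack, smooth, irreducible and of finite type, and $\calP_2\subset\calE\subset\oP$.
\end{proposition}
\begin{proof}
Let $T'\to T$ be a surjection of local Artin algebras. Let $(X',H')$ be a family over $T'$ whose restriction to $T$ is given by $(Q,F,\ell)$. Since $H^1(\calO_X(m))=0$, the ring $\bigoplus H^0(X',mH')$ is flat over $T'$ and reduces to $T[x,y,z]/(Q,z^2-F)$. Lift the generators. By flatness the two relations lift, and the lifts generate all relations. After completing the square in $z$, they have the form \eqref{eqci}. The canonical section of $\calO(H')$ lifts $\ell$. This is the infinitesimal criterion for smoothness. The inclusion $\calP_2\subset\calE$ is Mayer's theorem.
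\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable reduction via GIT}\label{sectreduction}
We now show that $\calE$ is proper. Put $R=\bC[[t]]$ and $\bK=\bC((t))$. A bar denotes reduction modulo $t$, and finite base changes are made without comment.

\begin{theorem}\label{thmreduction}
Let $(X,H)$ be the pair over $\bK$ defined by a smooth sextic $f$ and a line $\ell$. After a finite base change, $(X,H)$ is the generic fiber of an $R$-point of $U$.
\end{theorem}

In \S\ref{step1} and \S\ref{step2} we find equations $(Q,F,\ell)$ over $R$ whose reduction either lies in $U$ or equals
\begin{equation}\label{eqbad}
x_0x_2=sy+cx_1^2,\qquad z^2=y^3+Ax_1^4y+Bx_1^6,\qquad \ell=x_1,
\end{equation}
with $(A,B)\ne(0,0)$. This one exception is removed in \S\ref{step3}.

\subsection{Choice of a limit}
Fix $q=x_0x_2-x_1^2$. Let $\Sym^d$ be the space of forms of degree $d$ in $x$. There is an $\SO(q)$-invariant decomposition $\Sym^d=\Harm_d\oplus\,q\Sym^{d-2}$, where $\Harm_d$ denotes the harmonic forms. We use two actions:
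\begin{itemize}
\item[(a)] $G=\SL(3)$ on $Y=\bP(\Sym^6)$;
\item[(b)] $G=\SO(q)$ on the weighted projective space $Y$ of pairs $(a,b)\in\Harm_4\oplus\Harm_6$, where $a$ has weight $2$ and $b$ has weight $3$.
\end{itemize}
A one-parameter subgroup of $G$ assigns weights with sum zero to suitable coordinates. Let $\mu(g)$ be the least weight of a monomial of $g$, and put $\mu(a,b)=\min(\mu(a)/2,\mu(b)/3)$. By the Hilbert--Mumford criterion, $e\in Y$ is semistable (resp.\ stable) if and only if $\mu(e)\le0$ (resp.\ $\mu(e)<0$) for all nontrivial one-parameter subgroups.

\begin{lemma}\label{lemlimit}
Let $e$ be a stable $\bK$-point of $Y$ and $\ell$ a line over $\bK$. After acting by $G(\bK)$, we may assume that $\bar e$ is semistable and that the following holds. Whenever $\mu(\bar e)\ge0$ and $\mu(\bar\ell)\ge0$, both numbers are zero, and $(\bar e,\bar\ell)$ is $G$-equivalent to its part of weight zero.
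\end{lemma}
\begin{proof}
Apply Theorem~\ref{thmgit} to $Y\times\check\bP^2$. Semistability of the limit gives $n\mu(\bar e)+\mu(\bar\ell)\le0$. If both terms vanish, the part of weight zero is a semistable point in the closure of the orbit. It therefore lies in the orbit.
\end{proof}

\subsection{Sextics}\label{step1}
Smooth sextics are stable, so we may apply Lemma~\ref{lemlimit} to $(f,\ell)$. We place any special point of $\bar f$ under discussion at $p=(1:0:0)$, with $u=x_1/x_0$ and $v=x_2/x_0$. Suppose that $\bar f$ has order $m$ when $u,v$ have weights $\alpha,\beta$. Then $\mu(\bar f)=m-2(\alpha+\beta)$ for the weights obtained from $(0,\alpha,\beta)$ by subtracting their mean. In particular, at a special triple point we have $\mu(\bar f)=0$ for the weights $(-1,0,1)$, and the part of weight zero is $\psi(x_0x_2,x_1^2)$.

\emph{Suppose that $z^2=\bar f$ is slc}, but that the limit pair is not stable. We go through the possibilities in Proposition~\ref{propstable} i).
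\begin{itemize}
\item If $\bar\ell=x_0$ and $x_0^2\mid\bar f$, the weights $(2,-1,-1)$ give $\mu(\bar f)\ge0$ and $\mu(\bar\ell)>0$. This contradicts Lemma~\ref{lemlimit}.
\item If the line contains a quadruple point, the weights $(-2,1,1)$ give the same contradiction.
\item If the line contains a special triple point, the weights $(-1,0,1)$ show that $(\bar f,\bar\ell)=(\psi(x_0x_2,x_1^2),x_1)$ in suitable coordinates.
\end{itemize}
In the last case we may take $\psi$ monic in $x_0x_2$. Choose $c\in\bC$ so that setting $y=x_0x_2-cx_1^2$ turns $\bar f$ into $F_0=y^3+Ax_1^4y+Bx_1^6$. As $\psi$ is not a cube, $(A,B)\neq(0,0)$. The equations $x_0x_2=y+cx_1^2$ and $z^2=F_0+(f-\bar f)$ define $X$ and reduce to \eqref{eqbad}.

\emph{Suppose that $z^2=\bar f$ is not slc} over $p$. If $p$ were a quadruple point, Lemma~\ref{lemlocal} would let us assume $v^3\mid\phi$. For $(\alpha,\beta)=(3,4)$ we would get $m\ge15>14$, contrary to semistability. So $p$ is a special triple point and $\psi$ is a cube. The orbit closure of $\bar f$ then contains a semistable sextic $(x_0x_2-cx_1^2)^3$. Here $c\ne0$, because $(x_0x_2)^3$ is unstable. Thus the limit of $f$ in the GIT quotient of sextics is the class of $q^3$.

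\subsection{The triple conic}\label{step2}
The orbit of $q^3$ is closed in the semistable locus, since cubes of singular conics are unstable. So in the remaining case we can start again, apply Theorem~\ref{thmgit} i) to $f$ alone, and assume that $\bar f=q^3$. The tangent space to the $\mathrm{GL}(3)$-orbit of $q^3$ is $q^2\Sym^2$, and $q\Harm_4\oplus\Harm_6$ is a complement to it. By Hensel's lemma, a linear change of coordinates over $R$ gives
\[
f=q^3+aq+b,\qquad a,b\text{ harmonic},\quad \bar a=\bar b=0 .
\]
The $\bK$-point $(a,b)$ is nonzero and stable, since $\mu(a,b)\ge0$ would imply $\mu(f)\ge0$.

Now apply Lemma~\ref{lemlimit} to the action (b), which preserves $q$. We obtain $(a,b)=(s^2a',s^3b')$, where $s\in\bK^*$ and $(a',b')$ is defined over $R$ with semistable reduction. Choose a homogeneous invariant of positive degree that is a unit at $(a',b')$. Its value at $(a,b)$ is unchanged by $G(\bK)$, so it lies in $tR$. Hence $s\in tR$. After rescaling $z$, the surface $X$ is
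\[
q=sy,\qquad z^2=y^3+a'y+b',
\]
and the reduction of these equations is unigonal.

Any point of the conic can be moved to $p=(1:0:0)$ by $\SO(q)$. For the weights $(-1,0,1)$, a monomial of degree $d$ and weight $k$ restricts to $u^{d+k}$ on the conic $(1:u:u^2)$. Restriction is injective on harmonic forms, so
\begin{equation}\label{eqord}
\mu(h)=\ord_ph-d\qquad\text{for }h\in\Harm_d .
\end{equation}
By Proposition~\ref{propstable} ii), semistability of $(\bar a',\bar b')$ therefore implies that the limit surface is slc. If the limit pair is not stable, the line passes through a special point. By \eqref{eqord} and Lemma~\ref{lemlimit}, we may then assume that $\bar a'$, $\bar b'$ and $\bar\ell$ have pure weight zero. This means that $\bar\ell=x_1$, and that $\bar a'\equiv Ax_1^4$ and $\bar b'\equiv Bx_1^6$ modulo $q$, with $(A,B)\ne(0,0)$. Subtracting a multiple of $q-sy$ from $F$ makes the reduction equal to \eqref{eqbad}.

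\subsection{The exceptional limit}\label{step3}
Assume that $(Q,F,\ell)$ reduces to \eqref{eqbad}.

\begin{lemma}
Without changing their reduction, the equations can be brought over $R$ to the form $\ell=x_1$ and
\begin{equation}\label{eqnormal}
x_0x_2=sy+cx_1^2,\qquad z^2=y^3+(Ax_1^4+a_0+a_2)\,y+(Bx_1^6+b_0+b_2).
\end{equation}
Here $s,c,A,B\in R$, and for $i=0,2$ the forms $a_i,b_i\in R[x_i,x_1]$ are divisible by $x_i$.
\end{lemma}
\begin{proof}
Take $\ell$ as the coordinate $x_1$. We may still make homogeneous substitutions for $x_0,x_2,y$, and add multiples of $Q$ to $F$. By Hensel's lemma, it suffices to show that these operations and the coefficients of \eqref{eqnormal} account for all first order variations of $(\bar Q,\bar F)$.

Substitutions for $x_0$ and $x_2$ do not change $\bar F$. Together with $s$ and $c$, they give all variations of $\bar Q$. The other operations change $\bar F$ by arbitrary sextics in the ideal $(\bar Q,\,3y^2+\bar Ax_1^4)$. Modulo this ideal we can eliminate first $x_0x_2$ and then $y^2$ from any sextic. The monomials that remain are those with a free coefficient in \eqref{eqnormal}.
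\end{proof}

Neither $(a_0,b_0)$ nor $(a_2,b_2)$ is zero. Indeed, if $(a_i,b_i)=0$, then $X$ is singular at the coordinate point of $x_i$. On the other hand, both vanish modulo $t$. So, after a base change, there are integers $m_0,m_2>0$ such that the substitution
\[
x_0\mapsto t^{-m_0}x_0,\qquad x_2\mapsto t^{-m_2}x_2
\]
leaves each $(a_i,b_i)$ defined over $R$ and makes it nonzero modulo $t$. The first equation becomes $x_0x_2=t^{m_0+m_2}(sy+cx_1^2)$. The new limit surface is therefore broken, and it is slc because $(\bar A,\bar B)\ne(0,0)$.

The line $x_1=0$ misses the node and meets the conic at the coordinate points of $x_0$ and $x_2$. The coordinate point of $x_i$ is special only if $\bar a_i=\bar b_i=0$, which is not the case. By Proposition~\ref{propstable}, the limit pair is stable. This proves Theorem~\ref{thmreduction}.\qed

\begin{corollary}\label{corproper}
We have $\oP=\calE$. This stack is smooth, irreducible, proper and Deligne--Mumford.
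\end{corollary}
\begin{proof}
By Theorem~\ref{thmksba} ii), $\calE$ is separated. Its automorphism groups are thus proper as well as affine, hence finite, and $\calE$ is Deligne--Mumford. It suffices to check the valuative criterion of properness on arcs whose generic point lies in a given dense open substack. So $\calE$ is proper by Theorem~\ref{thmreduction}.

An arbitrary stable pair is by definition the limit of a family in $\calP_2\subset\calE$. After a base change, this family also has a limit in $\calE$. The two limits are isomorphic by Theorem~\ref{thmksba} ii).
\end{proof}

In particular, $\oP$ has a proper coarse moduli space \cite{KeM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of the boundary pairs}\label{sectboundary}
By Corollary~\ref{corproper}, the boundary consists of the stable pairs \eqref{eqci} for which $X$ has a singularity worse than ADE. Lemma~\ref{lemlocal} says that a double plane has such a singularity exactly when its sextic is nonreduced or has a special point. These sextics are parameterized by five irreducible projective varieties.
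\begin{itemize}
\item $\Sigma_1$, $\Sigma_3$, $\Sigma_4$ parameterize factorizations $f=d^2r$ with $\deg d=3,2,1$ respectively. Their dimensions are $9$, $5+5$ and $2+14$.
\item $\Sigma_5$ parameterizes sextics together with a flag at which the order for the weights $(1,2)$ is at least $6$. This imposes $12$ linear conditions, so the dimension is $3+15$.
\item $\Sigma_6$ parameterizes sextics together with a quadruple point. This imposes $10$ linear conditions, so the dimension is $2+17$.
\end{itemize}
For $i\neq2$, let $\calB_i\subset\oP$ be the closure of the locus of double planes whose sextic comes from $\Sigma_i$. Let $\calB_2$ be the locus of broken pairs. It is closed, being given by $s=\det q=0$.

Each family carries a curve $E$. On $\Sigma_1$ it is the cubic $d=0$. On $\Sigma_3$ and $\Sigma_4$ it is $\{d=0,\ w^2=r\}$. On $\Sigma_5$ and $\Sigma_6$ it is $w^2=\phi$, where on $\Sigma_5$ we keep the formula $\phi=\eta\psi$ even if $\psi$ has no $v^3$ term. On a broken surface it is the cubic over the node.

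\begin{theorem}\label{thmboundary}
The $\calB_i$ are the irreducible components of $\oP\setminus\calP_2$. Their dimensions and general members are as in Table~\ref{table1}.
\end{theorem}
\begin{proof}
\emph{General members.} The normalization of $z^2=d^2r$ is $w^2=r$, with conductor $d=0$. For $\deg d=3,2,1$ it is a pair of planes, a quadric, or a del Pezzo surface of degree $2$. A general broken surface consists of two smooth sextic surfaces in $\bP(1,1,2,3)$, that is, two del Pezzo surfaces of degree $1$, meeting along $E$.

By Bertini's theorem, a general sextic from $\Sigma_5$ or $\Sigma_6$ is smooth away from the marked point. There $\phi$ has distinct roots, so $X$ has an $\widetilde E_8$ or $\widetilde E_7$ point. The minimal resolution has canonical class $-E$ and $\chi(\calO)=\chi(\calO_X)-1=1$, so it is rational by Castelnuovo's criterion. All these surfaces are slc, and a general line makes them stable pairs.

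\emph{Dimensions.} For $i\ne2$, the locus $\calB_i$ is irreducible by construction. An slc sextic has finitely many preimages in $\Sigma_i$: it has finitely many factors and special points, and the line of a flag must lie in the tangent cone. Stable pairs have finite automorphism groups, so
\[
\dim\calB_i=\dim\Sigma_i+2-8=3,\ 4,\ 10,\ 12,\ 13\qquad(i=1,3,4,5,6).
\]
By Proposition~\ref{propstable}, the broken stable pairs are the pairs \eqref{eqnormal} over $\bC$ with $s=c=0$ and with $(A,B)$, $(a_0,b_0)$, $(a_2,b_2)$ all nonzero. There are $2+10+10$ coefficients. An isomorphism of pairs induces an isomorphism of graded rings that fixes $x_1$ and preserves the relation $x_0x_2=0$ and the Weierstrass form. Up to exchanging $x_0$ and $x_2$, it is therefore $(x_0,x_2,y,z)\mapsto(\alpha x_0,\beta x_2,\gamma^2y,\gamma^3z)$. So $\calB_2$ is irreducible of dimension $22-3=19$.

\emph{The $\calB_i$ cover the boundary.} Only unigonal surfaces remain. We deform them to double planes by replacing $q=0$ with $q=sy$. By Lemma~\ref{lemlocal} there are two cases.
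\begin{itemize}
\item[(U3)] The cubic $y^3+ay+b$ has a multiple factor over the conic. We may then take $F=(y-\theta)^2(y+2\theta)$ for a quadratic form $\theta$. The deformed sextic $(q-s\theta)^2(q+2s\theta)$ comes from $\Sigma_3$.
\item[(U5)] The conic has a special point $p$. Take $a$ and $b$ harmonic. By \eqref{eqord}, the deformed sextic $q^3+s^2aq+s^3b$ has $\mu\ge0$ for the weights $(-1,0,1)$. So it comes from $\Sigma_5$.
\end{itemize}

\emph{No $\calB_i$ contains another.} The locus $\calB_2$ has the largest dimension and contains no double planes. Since $\Sigma_i$ is projective, a double plane lies in $\calB_i$ only if its sextic comes from $\Sigma_i$. The general sextics from $\Sigma_1,\Sigma_3,\Sigma_4$ have no special points, and their multiple parts are irreducible of different degrees. The general sextics from $\Sigma_5$ and $\Sigma_6$ are reduced with one singular point. For $\Sigma_5$ this point has multiplicity $3$. For $\Sigma_6$ it has reduced tangent cone, so it has order less than $6$ at every flag.
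\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The period map and Type II degenerations}\label{secttype2}
We first extend the period map. Once it is known to be continuous, we can compute it on each boundary component from one convenient degeneration.

\begin{theorem}\label{thmperiod}
The period map extends to morphisms $\pi\colon S\to\calF_2^*$ and $\pi\colon\oP\to\calF_2^*$. The value of $\pi$ depends only on the polarized surface $X$.
\end{theorem}
\begin{proof}
Let $\Gamma\subset S\times\calF_2^*$ be the closure of the graph over the locus of smooth surfaces. The morphism $\Gamma\to S$ is projective and birational, and $S$ is smooth. So the fibers are connected. We claim that they are countable.

Every point of the fiber over $X$ is the limit of the period map along some smoothing of $X$. By Theorem~\ref{thmdb}, $W_1H^2_{\lim}\cong W_1H^2(X,\bQ)$ for all these smoothings. We use the three cases of \S\ref{sectbb}. If this space has dimension $1$, the limit is the Type III point. If it has dimension $2$, the limit is a Type II point whose elliptic curve lies in a fixed isogeny class. If it is zero, then $H^{2,0}_{\lim}$ is the image of the $(2,0)$ part of $\Gr^W_2H^2(X)$ under one of countably many rational linear maps. This proves the claim.

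The fibers are therefore points, and $\Gamma\cong S$ by Zariski's main theorem. Smooth surfaces are dense in the smooth scheme $U\times_{\oP}U$, so the two pullbacks of $U\to S\to\calF_2^*$ to it agree. Hence this morphism descends to $\oP$. By density, it restricts to the forgetful map on $\calP_2$. The last assertion follows because a general line makes any $X\in S$ a stable pair.
\end{proof}

\begin{theorem}\label{thmtype2}
Let $X$ be an slc surface that comes from $\Sigma_i$, or is broken (in which case $i=2$). If $E$ is smooth, then $\pi(X)$ is the point $j(E)$ on the Type II curve named in row $i$ of Table~\ref{table1}.
\end{theorem}
\begin{proof}
By continuity we may assume that $X$ is general in its family. We will use that root subsystems of $A_n$ have only components of type $A$, and that those of $D_n$ have only components of types $A$ and $D$.

\emph{Rows 1, 3 and 4.} Let $k=\deg d$. Consider the threefold $z^2=d^2r+t^2g$ for a general sextic $g$, and blow up the curve $D=\{z=d=t=0\}$. The threefold has multiplicity two along $D$, so the blow-up is crepant. The exceptional divisor $V$ is the conic bundle over $D$ given by the same equation in homogeneous coordinates $(z:d:t)$. Its discriminant $rg|_D$ has $n=k(12-2k)$ simple zeros, so $V$ is smooth with $n$ singular fibers. In the chart $z=dw$, $t=d\tau$ the threefold is $w^2=r+\tau^2g$. Thus the central fiber is the transverse union of $V$ and $X^\nu$ along the conductor, and Theorem~\ref{thmfriedman} applies.

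Let $e$ be the class of a fiber of $V$. Choose one line $e_1,\dots,e_n$ in each singular fiber. Each $e_m$ has degree $0$ for the polarization and meets the double locus once.
\begin{itemize}
\item If $k=3$, then $n=18$ and the double locus consists of two sections. Choose all the $e_m$ to meet the same section. The classes $e_m-e_{m+1}$ span $A_{17}$.
\item If $k=2$, then $n=16$. The classes $e_m-e_{m+1}$ and $e-e_1-e_2$ span $D_{16}$.
\item If $k=1$, the same classes span $D_{10}$. The del Pezzo surface $X^\nu$ contributes $K^\perp=E_7$.
\end{itemize}
In each case exactly one root system in \eqref{eqroots} contains the roots found.

\emph{Row 2.} Consider $x_0x_2=ty$, $z^2=y^3+ay+b$ with $a$ and $b$ general. Near $t=0$ this threefold is smooth, except for ordinary double points at the two zeros of $y$ on $E$. Blowing up one component of the central fiber gives a small resolution, to which Theorem~\ref{thmfriedman} applies. Each del Pezzo surface contributes $K^\perp=E_8$, so the root system is $2E_8+A_1$.

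\emph{Rows 5 and 6.} By Theorem~\ref{thmperiod}, $\pi$ is unchanged by isotrivial degenerations within $S$. Under the weights $(-2,1,1)$, a general sextic from $\Sigma_6$ degenerates to $x_0^2\phi(x_1,x_2)$. This sextic defines an slc surface and comes from $\Sigma_4$, with the same $E$. So row 6 follows from row 4.

Under the weights $(-1,0,1)$, a general sextic from $\Sigma_5$ degenerates to $\psi(x_0x_2,x_1^2)$. This is the surface \eqref{eqbad} with $s=1$. Rescaling $x_0$ degenerates it further to the broken surface with $s=c=0$, which has the same $E$. The broken surface is slc, and by openness so is the intermediate one. So row 5 follows from row 2.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Type III degenerations}\label{secttype3}
It remains to verify the last column of Table~\ref{table1}. Let $\III_i\subset\calB_i$ be the preimage of the Type III point. By Theorem~\ref{thmtype2}, $\calB_i$ maps onto the closure of a Type II curve. Hence $\III_i$ has pure codimension one in $\calB_i$, and it lies in the closure of the Type II locus.

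\begin{theorem}\label{thmtype3}
The locus $\III_2$ is irreducible and consists of the broken pairs with $E$ nodal. For $i\ne2$, the components of $\III_i$ not contained in $\calB_2$ are those listed in Table~\ref{table1}, together with one more for $i=5$. The additional component lies in $\calB_6$, and its general member has a $T_{2,4,6}$ point.
\end{theorem}
\begin{proof}
On $\calB_2$, we have $j(E)=\infty$ exactly on the irreducible locus $4A^3+27B^2=0$. For $i\neq2$, the locus in $\Sigma_i$ where $E$ is singular is the union of the following irreducible divisors.
\begin{itemize}
\item[$\Sigma_1$:] The cubic $d$ is singular. In general $E$ has one node.
\item[$\Sigma_3$:] Either $d$ and $r$ are tangent, or $d$ is singular. In general $E$ is irreducible with one node in the first case, and is a union of two conics in the second.
\item[$\Sigma_4$:] The line $d$ is tangent to $r$. In general $E$ has one node.
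\item[$\Sigma_5$:] Either $\psi$ has a double root, or it has no $v^3$ term. In the first case the double root is in general $v=cu^2$ with $c\ne0$. After we move it to $v=0$, the monomial $u^5v$ contributes $u^7$. The Newton polygon then has vertices $v^3,u^2v^2,u^7$, and the singularity is $T_{2,3,7}$. In the second case the point is quadruple. The vertices are $v^4,u^2v^2,u^6$, and the general singularity is $T_{2,4,6}$.
\item[$\Sigma_6$:] The quartic $\phi$ has a double root, say $v=0$. The vertices are $v^4,u^2v^2,u^5$, and the general singularity is $T_{2,4,5}$.
\end{itemize}
At the general point of each divisor, $X$ is slc by Lemma~\ref{lemlocal}, and $E$ has only nodes, so $j(E)=\infty$. By Theorem~\ref{thmtype2} and continuity, these divisors give exactly the double planes in $\III_i$. By the dimension count in Theorem~\ref{thmboundary}, each of them gives a component.

Finally, we check that no component of $\III_i$ is generically unigonal. The families (U3) and (U5) are irreducible. They lie in proper closed subsets of $\calB_3$ and $\calB_5$, so their dimensions are at most $3$ and $11$. Their general members are of Type II, because $j(E)$ stays finite as $s\to0$ in the deformations used there. Indeed, in (U3) the curve $E$ is the double cover of the conic $q=s\theta$ branched at the four points $q=\theta=0$, and in (U5) it is constant.

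Hence the unigonal pairs of Type III have dimension at most $10$, and the nonnormal ones among them have dimension at most $2$. The first bound settles $i=5,6$. The second settles $i=3,4$, where all surfaces are nonnormal. The surfaces in $\calB_1$ are reducible, so none of them is unigonal.
\end{proof}

The Main Theorem now follows from Corollary~\ref{corproper} and Theorems~\ref{thmboundary}, \ref{thmperiod}, \ref{thmtype2} and~\ref{thmtype3}.

\begin{remark}\label{remextra}
Components contained in $\calB_2$ do occur. The pair
\[
x_0x_2=sy,\qquad z^2=y^2(y+x_0^2+x_1^2+x_2^2),\qquad \ell=x_1
\]
is stable for $s=0$, and it lies in $\calB_4\cap\calB_6$ for small $s\ne0$. So the divisor $s=0$ cuts $\calB_4$ and $\calB_6$ in dimensions $9$ and $12$. By the bounds for (U3) and (U5), these intersections lie in $\calB_2$. They are of Type III, since $\calB_2$ maps to a different boundary curve. Thus $\III_4$, $\III_5$ and $\III_6$ are all reducible. The irreducibility stated in \cite[Thm.~7.1]{Laz} should be read as referring to the divisors named in Table~\ref{table1}.
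\end{remark}

\begin{remark}
The strata in \cite[Table~2]{Laz} also have simple equations. Let $l,l',l''$ be lines and $q,q'$ conics. The strata $\alpha,\gamma,\zeta$ are given by the sextics $(lq)^2$, $(ll')^2q$ and $(ll'l'')^2$. The stratum $\beta$ is given by $l^2r$ with $r$ singular at a point of $l$. The strata $\delta$ and $\epsilon$ are given by $q^2q'$ with $q'$ tangent to $q$, and by $(ll')^2q$ with $q$ tangent to $l$. The dimensions and inclusions listed in that table can be read from these equations. The strata $\phi$ and $\zeta'$ consist of the broken pairs with $E$ nodal and with a special point on one line or on both. They lie in $\III_5$ by the deformation $x_0x_2=sy$, as in (U5).
\end{remark}

\end{document}
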